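\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Imag}{\operatorname{Im}}

\title{The Majorization Conjecture for Strongly Rayleigh Measures via Spectral Recovery from Stable Polynomials}
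\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alishahi and Barzegar conjectured that the law of a strongly Rayleigh random set $X\subseteq[n]$ is majorized by the joint law of independent Bernoulli variables whose parameters $\lambda_1,\ldots,\lambda_n$ are the roots of its kernel polynomial. We prove this conjecture, and show that the majorization holds separately on the sets of each size.

The proof adapts an idea of Lin and Zhou: an averaged adjugate, divided by the averaged determinant, defines a positive matrix-valued measure on the roots. From this measure we recover symmetric matrices that play the role of the missing determinantal kernel. This gives a Schur-type theorem for the coefficients of every monic multiaffine real stable polynomial. The variance of the same measure yields the sharp entropy inequality
\[
  H(X)\geq\sum_{i=1}^n p_i\log\frac1{p_i}+\sum_{j=1}^n(1-\lambda_j)\log\frac1{1-\lambda_j},
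  \qquad p_i=\Prob(i\in X).
\]
It improves the bound of Alishahi and Barzegar and, for strongly Rayleigh measures, that of Anari, Oveis Gharan, and Vinzant.

Finally, a measure on three points shows that majorization can fail for a Rayleigh measure even when its size has a real-rooted generating function.
\end{abstract}

\section{Introduction}

Strongly Rayleigh measures are the central class in the theory of negative dependence~\cite{BBL09}. They include product measures, uniform spanning trees, and determinantal measures with Hermitian kernel, and they are used in concentration of measure~\cite{PP14} and approximation algorithms~\cite{OSS11}. A random set $X\subseteq[n]$ with law $\mu$ is \emph{strongly Rayleigh} if
\[
  g(z)=\sum_{S\subseteq[n]}\mu(S)\prod_{i\in S}z_i
\]
has no zero with all coordinates in the open upper half-plane.

Much of what is known about a determinantal measure comes from diagonalizing its kernel. A general strongly Rayleigh measure has no kernel matrix, but it does have a spectrum. There are numbers $\lambda_1,\ldots,\lambda_n\in[0,1]$, unique up to order, such that
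\begin{equation}
  \E\,t^{|X|}=\prod_{j=1}^n(1-\lambda_j+\lambda_jt).
  \label{eq:size}
\end{equation}
We call them the \emph{roots} of $X$. For a determinantal measure they are the eigenvalues of the kernel. They define the product measure
\[
  \pi(T)=\prod_{j\in T}\lambda_j\prod_{j\notin T}(1-\lambda_j),\qquad T\subseteq[n].
\]

By \eqref{eq:size}, the measures $\mu$ and $\pi$ give the same distribution to the size of the set. In the determinantal case much more is true. The mixture theorem of Hough, Krishnapur, Peres, and Vir\'ag~\cite{HKPV06} expresses $\mu$ as the image of $\pi$ under a doubly stochastic matrix, so $\pi$ majorizes $\mu$.

Alishahi and Barzegar~\cite{AB20} introduced a kernel polynomial as a substitute for the kernel matrix. For every strongly Rayleigh set they proved
\begin{equation}
  H(X)\geq\sum_{j=1}^nh(\lambda_j),
  \label{eq:AB}
\end{equation}
where $H$ is Shannon entropy and $h$ is binary entropy. The right side is the entropy of $\pi$. They proposed that \eqref{eq:AB} reflects a majorization, which we state in our notation.

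\begin{conjecture}[Alishahi--Barzegar]
\label{conj:AB}
For every strongly Rayleigh measure $\mu$ on the subsets of $[n]$,
\[
  (\mu(S))_{S\subseteq[n]}\prec(\pi(T))_{T\subseteq[n]}.
\]
\end{conjecture}

In words, any $m$ sets together have probability at most that of the $m$ most likely sets under $\pi$. The determinantal proof does not extend directly, since a strongly Rayleigh measure need not have any determinantal representation~\cite{Bra11}. We construct the required matrices from the roots, one element at a time.

\subsection{Our contributions}

\subsection*{A proof of the majorization conjecture}

Our first result proves Conjecture~\ref{conj:AB} in a stronger form.

\begin{theorem}[Majorization on every level]
\label{thm:main}
Let $\mu$ be a strongly Rayleigh measure on the subsets of $[n]$. For every $0\leq k\leq n$,
\[
  (\mu(S))_{|S|=k}\prec(\pi(T))_{|T|=k}.
\]
In particular, Conjecture~\ref{conj:AB} holds.
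\end{theorem}

This extends the determinantal mixture representation, and it extends \eqref{eq:AB} to all R\'enyi entropies.

\begin{corollary}[Mixtures and R\'enyi entropies]
\label{cor:renyi}
There are probability measures $\nu_T$, for $T\subseteq[n]$, with $\nu_T$ supported on sets of size $|T|$, such that
\[
  \mu=\sum_T\pi(T)\nu_T,\qquad \sum_T\nu_T(S)=1\quad\text{for every }S.
\]
For $\alpha>1$,
\begin{equation}
  \sum_S\mu(S)^\alpha\leq\prod_{j=1}^n\bigl(\lambda_j^\alpha+(1-\lambda_j)^\alpha\bigr),
  \label{eq:renyi}
\end{equation}
and the reverse inequality holds for $0<\alpha<1$. Moreover, $\max_S\mu(S)\leq\prod_j\max\{\lambda_j,1-\lambda_j\}$.
\end{corollary}

The inequalities are equalities for product measures.

\subsection*{A general spectral recovery theorem}

Theorem~\ref{thm:main} comes from a statement that needs no sign condition on the coefficients. Call a multiaffine polynomial \emph{monic} if it has the form
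\begin{equation}
  f(z)=\sum_{S\subseteq[n]}(-1)^{|S|}a_S\prod_{i\notin S}z_i,\qquad a_\emptyset=1.
  \label{eq:monic}
\end{equation}
The model is $\det(\diag(z)-L)$ with $L$ Hermitian, for which the $a_S$ are the principal minors of $L$.

\begin{theorem}[Spectral recovery for stable polynomials]
\label{thm:recovery}
Let $f$ be a monic multiaffine real stable polynomial, and write $f(x,\ldots,x)=\prod_{j=1}^n(x-\gamma_j)$. For every $0\leq k\leq n$, there is a real symmetric matrix $M_k$, indexed by the $k$-subsets of $[n]$, with diagonal $(a_S)_{|S|=k}$ and eigenvalues $(\prod_{j\in T}\gamma_j)_{|T|=k}$. Consequently,
\begin{equation}
  (a_S)_{|S|=k}\prec\Bigl(\prod_{j\in T}\gamma_j\Bigr)_{|T|=k}.
  \label{eq:compound-majorization}
\end{equation}
\end{theorem}

For the model polynomial, \eqref{eq:compound-majorization} is Schur's theorem for the $k$th compound of $L$. The theorem shows that this conclusion depends only on stability.

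\subsection*{A sharp entropy inequality}

Put $\phi(t)=-t\log t$, so that $h(t)=\phi(t)+\phi(1-t)$. Let $\xi_i$ be the indicator of $i\in X$, and let $p_i=\E\xi_i$. Besides \eqref{eq:AB}, there is a second general lower bound for the entropy. Anari, Oveis Gharan, and Vinzant~\cite{AOV21} proved that
\begin{equation}
  H(X)\geq\sum_{i=1}^n\phi(p_i)
  \label{eq:AOV}
\end{equation}
whenever $g$ is log-concave on the positive orthant, which includes the strongly Rayleigh case. Our next result improves both bounds at once.

\begin{theorem}[Entropy from marginals and roots]
\label{thm:entropy}
Every strongly Rayleigh set $X\subseteq[n]$ satisfies
\begin{equation}
  H(X)\geq\sum_{i=1}^n\phi(p_i)+\sum_{j=1}^n\phi(1-\lambda_j).
  \label{eq:entropy}
\end{equation}
Moreover,
\begin{equation}
  H(X)\geq\frac12\sum_{i=1}^nh(p_i)+\frac12\sum_{j=1}^nh(\lambda_j)
  \geq\sum_{j=1}^nh(\lambda_j)+\sum_{i\neq l}|\Cov(\xi_i,\xi_l)|.
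  \label{eq:entropy-symmetric}
\end{equation}
Equality holds in \eqref{eq:AB} only for product measures.
\end{theorem}

Inequality \eqref{eq:entropy} is an equality for every product measure and for every measure supported on sets of size at most one. Since $H(X)\leq\sum_ih(p_i)$, the first inequality in \eqref{eq:entropy-symmetric} places $H(X)$ in the upper half of the interval between $\sum_jh(\lambda_j)$ and $\sum_ih(p_i)$. The uniform measure on $\{\{1\},\{2\}\}$ lies exactly at the midpoint.

\subsection*{Limitation of the hypothesis}

A measure is \emph{Rayleigh} if $\partial_ig\,\partial_lg\geq g\,\partial_i\partial_lg$ on the positive orthant for all $i\neq l$. This says that the elements are pairwise negatively correlated under every external field. The measure $\pi$ is defined whenever $\E\,t^{|X|}$ is real-rooted, so Conjecture~\ref{conj:AB} makes sense under weaker assumptions. It is false there.

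\begin{theorem}[A Rayleigh counterexample]
\label{thm:obstruction}
There is a Rayleigh measure $\mu$ on the subsets of $\{1,2,3\}$ such that
\[
  \E\,t^{|X|}=\frac{(1+t)^2}{4},\qquad \max_S\mu(S)=\frac13>\frac14=\max_T\pi(T).
\]
\end{theorem}

\subsection{Technical overview}

Let $D_X=\diag(\xi_1,\ldots,\xi_n)$. The roots of $X$ are the zeros of the expected characteristic polynomial $q(x)=\E\det(xI-D_X)$. This polynomial forgets which elements belong to $X$. To retain that information, we follow Lin and Zhou~\cite{LZ26} and pass to the matrix-valued function
\[
  F(x)=\frac{\E\adj(xI-D_X)}{\E\det(xI-D_X)}.
\]
The expected characteristic polynomial stays real-rooted when a real multiple of $e_ie_i^\top$ is added to $D_X$. This forces
\[
  F(x)=\sum_\lambda\frac{W_\lambda}{x-\lambda},\qquad W_\lambda\succeq0,\qquad\sum_\lambda W_\lambda=I.
\]
Each element $i$ therefore carries a probability measure on the roots. Its mean is $p_i$, and its variance is $-\sum_{l\neq i}\Cov(\xi_i,\xi_l)$. The same construction applies to every monic multiaffine stable polynomial $f$.

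For Theorem~\ref{thm:recovery}, we realize the measure of element $n$ as the spectral measure of a symmetric matrix $L$ at the vector $e_n$. The matrix $L$ need not reproduce the coefficients of $f$. It does reproduce three lists of roots: those of $f$, of $\partial_nf$, and of $f|_{z_n=0}$. They are the spectra of $L$, of a principal submatrix, and of a Schur complement. The compounds of the last two matrices, up to a scalar, are the diagonal blocks of the compound of $L$. By induction, each block can be rotated to have the correct diagonal. The two rotations are chosen independently, which is why no determinantal representation of $f$ is needed.

For Theorem~\ref{thm:entropy}, we reveal whether $n\in X$. This lowers the other marginals by a total amount $\theta$ when the answer changes from no to yes, and it raises the sum of the roots by an amount $\delta$. The variance formula gives $\theta+\delta=1$. We show that the two sums in \eqref{eq:entropy}, apart from the term $\phi(p_n)$, lose at most $\theta\phi(1-p_n)$ and $\delta\phi(1-p_n)$ on average. The total loss is thus at most $h(p_n)$, the entropy of the revealed bit.

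\subsection{Relation to prior work and recent progress}

The positive matrix-valued measure, its derivation from real-rooted rank-one pencils, and the use of its first two moments are ideas of Lin and Zhou~\cite{LZ26}. They used them to bound the spectral radius of a signed graph by the roots of a mixed determinantal polynomial. In our setting the weights are diagonal matrices, and their positivity is a form of the classical interlacing property of stable polynomials~\cite{Wag11}.

The kernel polynomial and inequality \eqref{eq:AB} are due to Alishahi and Barzegar~\cite{AB20}, and the idea of comparing the roots before and after conditioning on one element goes back to their work. The case $k=1$ of \eqref{eq:compound-majorization} is known; see~\cite{AB20}. Realizing two interlacing sequences by a bordered matrix is classical~\cite{FP57}. Lemma~\ref{lem:gap} was suggested by Audenaert's bound on the Holevo information of two quantum states in terms of their trace distance~\cite{Aud14}, although we do not use that result.

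What is new here is the induction through compound matrices, and the use of the variance to balance marginals against roots. We know of no earlier proof of Conjecture~\ref{conj:AB} or of \eqref{eq:entropy}.

\subsection{Organization}

Section~\ref{sec:background} collects the facts we need about stable polynomials and compound matrices. Section~\ref{sec:measure} constructs the measure and proves Theorem~\ref{thm:recovery}. Section~\ref{sec:majorization} deduces the conjecture, and Section~\ref{sec:entropy} proves the entropy bounds. Section~\ref{sec:obstruction} contains the three-point example, and Section~\ref{sec:conclusion} closes with a question.

\section{Notation and polynomial background}
\label{sec:background}

\subsection{Notation}

Logarithms are natural, and $\phi(0)=0$. For real vectors $a,b$ of equal length, $a\prec b$ means that their sums agree and that, for every $m$, the $m$ largest entries of $a$ sum to at most the $m$ largest entries of $b$. Equivalently, $a=Nb$ for a doubly stochastic matrix $N$. In that case $\sum_i\psi(a_i)\leq\sum_i\psi(b_i)$ for every convex $\psi$. Schur's theorem states that the diagonal of a real symmetric matrix is majorized by its eigenvalues. For these facts, see~\cite{MOA11}.

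For a polynomial $f(z_1,\ldots,z_n)$, we write $\overline f(x)=f(x,\ldots,x)$. In \eqref{eq:monic}, we abbreviate $a_{\{i\}}$ and $a_{\{i,l\}}$ to $a_i$ and $a_{il}$.

\subsection{Stable polynomials and kernel polynomials}

A real polynomial is \emph{real stable} if it has no zero with all coordinates in the open upper half-plane $\mathbb H$. If $f$ is real stable and $c\in\R$, then each of $\partial_if$ and $f|_{z_i=c}$ is real stable or identically zero~\cite[Lemma~2.4]{Wag11}.

It follows that the strongly Rayleigh property is preserved by passing to $X\cap B$ for a fixed set $B$, and by conditioning on an event $\{i\in X\}$ or $\{i\notin X\}$ of positive probability. It is also preserved by taking complements, since a real stable polynomial has no zero with all coordinates in the lower half-plane.

The \emph{kernel polynomial} of a random set $X\subseteq[n]$ is
\[
  Q(z)=\E\prod_{i=1}^n(z_i-\xi_i)=z_1\cdots z_n\,g(1-1/z_1,\ldots,1-1/z_n).
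\]
It has the form \eqref{eq:monic} with $a_S=\Prob(S\subseteq X)$. The map $z\mapsto1-1/z$ is a bijection of $\mathbb H$, so $X$ is strongly Rayleigh exactly when $Q$ is real stable. In that case
\[
  q(x):=\overline Q(x)=\E\det(xI-D_X)=\E\,x^{n-|X|}(x-1)^{|X|}
\]
is real-rooted. It has no zero outside $[0,1]$, because all terms in the expectation have the same sign there. Substituting $t=1-1/x$ shows that its zeros are the numbers $\lambda_j$ in \eqref{eq:size}.

\begin{lemma}[Reduction to full support]
\label{lem:support}
Every strongly Rayleigh measure is a limit of strongly Rayleigh measures with full support, whose roots converge to its roots. The roots of a strongly Rayleigh measure with full support lie in $(0,1)$.
\end{lemma}

\begin{proof}
Let $0<\eps<1$. Independently for each $i$, replace $\xi_i$ by a fair coin with probability $\eps$. The resulting set has full support, and its kernel polynomial is
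\[
  (1-\eps)^nQ\Bigl(\frac{z_1-\eps/2}{1-\eps},\ldots,\frac{z_n-\eps/2}{1-\eps}\Bigr).
\]
This is real stable, and the new roots are $\eps/2+(1-\eps)\lambda_j$. Let $\eps\to0$. The last claim follows from $q(1)=\mu(\emptyset)$ and $q(0)=(-1)^n\mu([n])$.
\end{proof}

\subsection{Residues along a real-rooted pencil}

The next lemma is standard, and appears in this role in~\cite[Lemma~2.2]{LZ26}. We give a short proof.

\begin{lemma}[Nonnegative residues]
\label{lem:residues}
Let $q$ and $r$ be monic real polynomials of degrees $n$ and $n-1$, such that $q-tr$ is real-rooted for all $t\in\R$. Then
\[
  \frac{r(x)}{q(x)}=\sum_\gamma\frac{w_\gamma}{x-\gamma},\qquad w_\gamma\geq0,
\]
where $\gamma$ runs over the distinct roots of $q$.
\end{lemma}

\begin{proof}
The function $r/q$ is holomorphic and nonconstant on $\mathbb H$, and by hypothesis it takes no nonzero real value there. Its image is open, so it omits zero as well. Thus its imaginary part has constant sign on $\mathbb H$. The sign is negative, because $r/q\sim1/x$ at infinity.

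Suppose that the leading term at a pole $\gamma$ is $c(x-\gamma)^{-s}$, with $c\neq0$ real. Letting $x\to\gamma$ along the ray of argument $\varphi$ gives $c\sin(s\varphi)\geq0$ for all $0<\varphi<\pi$. Hence $s=1$ and $c>0$. There is no polynomial part, since $\deg r<\deg q$.
\end{proof}

\subsection{Compound matrices}

Let $L$ be a real symmetric $n\times n$ matrix. Its $k$th \emph{compound} $C_k(L)$ is indexed by the $k$-subsets of $[n]$ and has entries $\det L[S,T]$. It is symmetric, and its eigenvalues are the products of $k$ eigenvalues of $L$ with distinct indices~\cite{HJ13}. We set $C_0(L)=(1)$. When $L_{nn}\neq0$, write
\[
  L=\begin{pmatrix}L'&b\\b^\top&L_{nn}\end{pmatrix},\qquad L''=L'-\frac{bb^\top}{L_{nn}}.
\]
For $S,T\subseteq[n-1]$ of equal size, the Schur determinant formula gives
\[
  \det L[S\cup\{n\},T\cup\{n\}]=L_{nn}\det L''[S,T].
\]
List first the $k$-subsets that avoid $n$ and then those that contain it. For $1\leq k\leq n$, we obtain
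\begin{equation}
  C_k(L)=\begin{pmatrix}C_k(L')&*\\ *&L_{nn}\,C_{k-1}(L'')\end{pmatrix},
  \label{eq:blocks}
\end{equation}
where the first block is absent if $k=n$. Expanding in the $(n,n)$ entry and using the same formula gives
\begin{equation}
  \det(xI-L)=x\det(xI-L')-L_{nn}\det(xI-L'').
  \label{eq:expansion}
\end{equation}

\section{A positive matrix measure and the recovery theorem}
\label{sec:measure}

Throughout this section, $f$ is a monic multiaffine real stable polynomial in $n\geq1$ variables, written as in \eqref{eq:monic}. Define
\[
  F(x)=\frac1{\overline f(x)}\diag\bigl(\overline{\partial_1f}(x),\ldots,\overline{\partial_nf}(x)\bigr),
  \qquad v_i=\sum_{l\neq i}(a_ia_l-a_{il}).
\]
For a kernel polynomial, $F$ is the quotient $\E\adj(xI-D_X)/\E\det(xI-D_X)$, and $v_i=-\sum_{l\neq i}\Cov(\xi_i,\xi_l)$.

\begin{theorem}[The measure and its moments]
\label{thm:measure}
There are diagonal matrices $W_\gamma\succeq0$, indexed by the distinct roots of $\overline f$, such that $F(x)=\sum_\gamma W_\gamma/(x-\gamma)$. The trace of $W_\gamma$ is the multiplicity of $\gamma$, and
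\begin{equation}
  \sum_\gamma W_\gamma=I,\qquad
  \sum_\gamma\gamma\,(W_\gamma)_{ii}=a_i,\qquad
  \sum_\gamma\gamma^2(W_\gamma)_{ii}=a_i^2+v_i.
  \label{eq:moments}
\end{equation}
In particular, $v_i\geq0$.
\end{theorem}

\begin{proof}
Fix $i$ and $t\in\R$. As $f$ is affine in $z_i$,
\[
  \overline f(x)-t\,\overline{\partial_if}(x)=f(x,\ldots,x,x-t,x,\ldots,x),
\]
with $x-t$ in position $i$. This real polynomial has no zero in $\mathbb H$, so it is real-rooted. Lemma~\ref{lem:residues}, applied for each $i$, gives the matrices $W_\gamma$. The trace of $F$ is the logarithmic derivative of $\overline f$, which identifies $\tr W_\gamma$.

For the moments, write $f=z_i\partial_if+f|_{z_i=0}$. As $x\to\infty$,
\begin{align*}
  \overline{\partial_if}(x)&=x^{n-1}\Bigl(1-\frac1x\sum_{l\neq i}a_l+O(x^{-2})\Bigr),\\
  \overline{f|_{z_i=0}}(x)&=-x^{n-1}\Bigl(a_i-\frac1x\sum_{l\neq i}a_{il}+O(x^{-2})\Bigr).
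\end{align*}
Hence $1/F(x)_{ii}=x-a_i-v_i/x+O(x^{-2})$, and so
\[
  F(x)_{ii}=\frac1x+\frac{a_i}{x^2}+\frac{a_i^2+v_i}{x^3}+O(x^{-4}).
\]
The coefficient of $x^{-s-1}$ in $F(x)$ is $\sum_\gamma\gamma^sW_\gamma$. This proves \eqref{eq:moments}, and exhibits $v_i$ as a variance.
\end{proof}

\subsection{From the measure to a matrix}

Suppose that $n\geq2$ and $a_n\neq0$. We split $f$ according to whether the index set contains $n$:
\begin{align*}
  f^{\rm out}&:=\partial_nf=\sum_{S\subseteq[n-1]}(-1)^{|S|}a_S\prod_{i\in[n-1]\setminus S}z_i,\\
  f^{\rm in}&:=-\frac{f|_{z_n=0}}{a_n}=\sum_{S\subseteq[n-1]}(-1)^{|S|}\frac{a_{S\cup\{n\}}}{a_n}\prod_{i\in[n-1]\setminus S}z_i.
\end{align*}
Both are monic multiaffine real stable polynomials in $n-1$ variables, and $f=z_nf^{\rm out}-a_nf^{\rm in}$.

\begin{lemma}[One-element realization]
\label{lem:realization}
There is a real symmetric $n\times n$ matrix $L$ with $L_{nn}=a_n$ such that the characteristic polynomials of $L$, $L'$, and $L''$ are $\overline f$, $\overline{f^{\rm out}}$, and $\overline{f^{\rm in}}$, respectively.
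\end{lemma}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_n$ be the roots of $\overline f$, with multiplicity. The weights $(W_\gamma)_{nn}$ are nonnegative and sum to one. We may therefore choose a unit vector $u\in\R^n$ with
\[
  \sum_{j:\,\gamma_j=\gamma}u_j^2=(W_\gamma)_{nn}\quad\text{for every root }\gamma.
\]
Take an orthogonal matrix $O$ with last column $u$, and put $L=O^\top\diag(\gamma_1,\ldots,\gamma_n)O$. Its characteristic polynomial is $\overline f$, and \eqref{eq:moments} gives $L_{nn}=\sum_j\gamma_ju_j^2=a_n$. By Cramer's rule,
\[
  \frac{\det(xI-L')}{\overline f(x)}=\bigl((xI-L)^{-1}\bigr)_{nn}=\sum_{j=1}^n\frac{u_j^2}{x-\gamma_j}=F(x)_{nn}.
\]
Thus $\det(xI-L')=\overline{f^{\rm out}}(x)$. Comparing \eqref{eq:expansion} with $\overline f=x\,\overline{f^{\rm out}}-a_n\overline{f^{\rm in}}$ now gives $\det(xI-L'')=\overline{f^{\rm in}}(x)$.
\end{proof}

\subsection{Recovery on every level}

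\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
We use induction on $n$. For $k=0$ take $M_0=(1)$, and for $n=k=1$ take $M_1=(a_1)$. Let $n\geq2$ and $1\leq k\leq n$.

First suppose that $a_n\neq0$, and take $L$ from Lemma~\ref{lem:realization}. The induction hypothesis gives a matrix $M_k^{\rm out}$ for $f^{\rm out}$ and a matrix $M_{k-1}^{\rm in}$ for $f^{\rm in}$. The first is not needed when $k=n$. By the lemma, these matrices have the same eigenvalues as $C_k(L')$ and $C_{k-1}(L'')$, respectively. Hence there are orthogonal matrices $U$ and $V$ with
\[
  U^\top C_k(L')U=M_k^{\rm out},\qquad V^\top C_{k-1}(L'')V=M_{k-1}^{\rm in}.
\]
Using \eqref{eq:blocks}, define
\[
  M_k=\begin{pmatrix}U&0\\0&V\end{pmatrix}^{\!\top}C_k(L)\begin{pmatrix}U&0\\0&V\end{pmatrix}
  =\begin{pmatrix}M_k^{\rm out}&*\\ *&a_nM_{k-1}^{\rm in}\end{pmatrix}.
\]
Its eigenvalues are those of $C_k(L)$, namely the products $\prod_{j\in T}\gamma_j$ with $|T|=k$. Its diagonal entry at a set $S$ avoiding $n$ is $a_S$. Its diagonal entry at a set $S$ containing $n$ is $a_n\cdot a_S/a_n=a_S$.

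If $a_n=0$, apply the case just proved to $f(z_1-\eps,\ldots,z_n-\eps)$ with $\eps>0$. This polynomial is monic, multiaffine, and real stable. Its coefficient $a_n$ equals $\eps$, and its roots are $\gamma_j+\eps$. The resulting symmetric matrices have bounded eigenvalues as $\eps\to0$, so a subsequence converges. The limit has the required diagonal and eigenvalues.

Finally, \eqref{eq:compound-majorization} is Schur's theorem for $M_k$.
\end{proof}

\begin{remark}
For Hermitian $n\times n$ matrices $A_1,\ldots,A_r$, the polynomial \eqref{eq:monic} with
\[
  a_S=r^{-|S|}\sum_{S_1\sqcup\cdots\sqcup S_r=S}\ \prod_{j=1}^r\det A_j[S_j]
\]
is real stable~\cite{BB08}. Here $\overline f$ is the mixed determinantal polynomial $\chi[A_1,\ldots,A_r]$ of~\cite{LZ26}. Thus the mixed principal minors of order $k$ are majorized by the $k$-fold products of the mixed roots.
\end{remark}

\section{Majorization for strongly Rayleigh measures}
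\label{sec:majorization}

Applied to the kernel polynomial, Theorem~\ref{thm:recovery} compares inclusion probabilities:
\[
  \bigl(\Prob(S\subseteq X)\bigr)_{|S|=k}\prec\Bigl(\prod_{j\in T}\lambda_j\Bigr)_{|T|=k}.
\]
To compare the probabilities of the sets themselves, we apply it in a different coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Majorization is preserved under limits. By Lemma~\ref{lem:support}, we may assume that $\mu$ has full support, so that $0<\lambda_j<1$ for all $j$. Put
\[
  f(z)=\frac{z_1\cdots z_n}{\mu(\emptyset)}\,g(-1/z_1,\ldots,-1/z_n).
\]
The map $z\mapsto-1/z$ preserves $\mathbb H$, so $f$ is real stable. It has the form \eqref{eq:monic} with $a_S=\mu(S)/\mu(\emptyset)$. Equation \eqref{eq:size} gives $\mu(\emptyset)=\prod_j(1-\lambda_j)$ and
\[
  \overline f(x)=\frac{x^n}{\mu(\emptyset)}\prod_{j=1}^n\Bigl(1-\lambda_j-\frac{\lambda_j}x\Bigr)
  =\prod_{j=1}^n\Bigl(x-\frac{\lambda_j}{1-\lambda_j}\Bigr).
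\]
Thus $\gamma_j=\lambda_j/(1-\lambda_j)$, and $\mu(\emptyset)\prod_{j\in T}\gamma_j=\pi(T)$. Multiplying \eqref{eq:compound-majorization} by $\mu(\emptyset)$ proves the majorization on level $k$.

Each level now supplies a doubly stochastic matrix. Their direct sum is a doubly stochastic matrix $N$ with $\mu=N\pi$, which proves Conjecture~\ref{conj:AB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renyi}]
Take $\nu_T(S)=N_{S,T}$ for the matrix $N$ just constructed. The right side of \eqref{eq:renyi} equals $\sum_T\pi(T)^\alpha$, and $t\mapsto t^\alpha$ is convex for $\alpha>1$ and concave for $0<\alpha<1$. The last claim is $\max_S\mu(S)\leq\max_T\pi(T)$.
\end{proof}

\section{Entropy bounds from the second moment}
\label{sec:entropy}

\subsection{Entropy along a pencil}

For $a\geq0$, we have
\begin{equation}
  \phi(a)=\int_0^\infty\Bigl[\log\Bigl(1+\frac as\Bigr)-a\log\Bigl(1+\frac1s\Bigr)\Bigr]\,ds.
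  \label{eq:integral}
\end{equation}
Indeed, $(s+a)\log(s+a)-s\log s-a[(s+1)\log(s+1)-s\log s]$ is an antiderivative. It equals $a\log a$ at zero and tends to zero at infinity.

For a polynomial $r(s)=\prod_j(s+t_j)$ with all $t_j\geq0$, put $\Phi(r)=\sum_j\phi(t_j)$.

\begin{lemma}[Concavity defect of a pencil]
\label{lem:gap}
Let $0<a<1$ and $\delta\geq0$. Let $r_0$, $r_1$, and $r=ar_0+(1-a)r_1$ be monic polynomials of the same degree whose roots are real and nonpositive. If
\[
  1\leq\frac{r_0(s)}{r_1(s)}\leq1+\frac\delta s\quad\text{for all }s>0,
\]
then $\Phi(r)-a\Phi(r_0)-(1-a)\Phi(r_1)\leq\delta\,\phi(a)$.
\end{lemma}

\begin{proof}
Put $J(y)=\log(1+ay)-a\log(1+y)$. This function is increasing for $y\geq0$. Apply \eqref{eq:integral} to every root of the three polynomials. The terms linear in the roots cancel, because the sum of the roots is an affine function of a monic polynomial. Therefore
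\begin{align*}
  \Phi(r)-a\Phi(r_0)-(1-a)\Phi(r_1)
  &=\int_0^\infty\bigl[\log r-a\log r_0-(1-a)\log r_1\bigr]\,ds\\
  &=\int_0^\infty J\Bigl(\frac{r_0(s)}{r_1(s)}-1\Bigr)\,ds
  \leq\int_0^\infty J\Bigl(\frac\delta s\Bigr)\,ds.
\end{align*}
By rescaling $s$ and using \eqref{eq:integral}, the last integral equals $\delta\phi(a)$.
\end{proof}

\subsection{Conditioning on one element}

Let $X\subseteq[n]$ be strongly Rayleigh with full support, and put $p=p_n$. Let $X^0$ and $X^1$ have the laws of $X\cap[n-1]$ conditioned on $\xi_n=0$ and $\xi_n=1$. They are strongly Rayleigh with full support. We denote their marginals by $p_l^0,p_l^1$ and their roots by $\lambda_j^0,\lambda_j^1$.

Apply Theorem~\ref{thm:measure} to the kernel polynomial of $X$, and write $w_\lambda=(W_\lambda)_{nn}$. Define
\[
  \theta=\frac{v_n}{p(1-p)},\qquad
  c_\lambda=\frac{\lambda(1-\lambda)w_\lambda}{p(1-p)},\qquad
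  \delta=\sum_\lambda c_\lambda.
\]
All roots lie in $(0,1)$, so $c_\lambda\geq0$ and $\delta>0$. The first two moments in \eqref{eq:moments} give
\begin{equation}
  \delta=\frac{p-p^2-v_n}{p(1-p)}=1-\theta,\qquad
  \sum_\lambda\frac{c_\lambda}{1-\lambda}=\frac1{1-p}.
  \label{eq:balance}
\end{equation}

\begin{lemma}[Loss in the marginals]
\label{lem:marginals}
With this notation,
\[
  \sum_{l<n}\bigl[\phi(p_l)-(1-p)\phi(p_l^0)-p\,\phi(p_l^1)\bigr]\leq\theta\,\phi(1-p).
\]
\end{lemma}

\begin{proof}
Put $\theta_l=p_l^0-p_l^1=-\Cov(\xi_l,\xi_n)/(p(1-p))$, so that $\sum_{l<n}\theta_l=\theta$. Theorem~\ref{thm:measure} for the two-element set $X\cap\{l,n\}$ shows that $\Cov(\xi_l,\xi_n)\leq0$. Hence $\theta_l\geq0$.

Apply Lemma~\ref{lem:gap} with $a=1-p$, $r_0=s+p_l^0$, and $r_1=s+p_l^1$. Here $r=s+p_l$, and $1\leq r_0/r_1\leq1+\theta_l/s$. The $l$th term is therefore at most $\theta_l\phi(1-p)$. Summing over $l$ proves the lemma.
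\end{proof}

\begin{lemma}[Loss in the roots]
\label{lem:roots}
With the same notation,
\[
  \sum_{j=1}^n\phi(1-\lambda_j)-(1-p)\sum_{j=1}^{n-1}\phi(1-\lambda_j^0)-p\sum_{j=1}^{n-1}\phi(1-\lambda_j^1)\leq\delta\,\phi(1-p).
\]
\end{lemma}

\begin{proof}
Let $q^0$ and $q^1$ be the conditional expectations of $\det(xI-D_X)$ given $\xi_n=0$ and $\xi_n=1$. Thus
\[
  q^0(x)=x\prod_{j=1}^{n-1}(x-\lambda_j^0),\qquad q^1(x)=(x-1)\prod_{j=1}^{n-1}(x-\lambda_j^1).
\]
Conditioning in the definitions of $q$ and $F$ gives
\[
  q=(1-p)q^0+pq^1,\qquad qF_{nn}=(1-p)\frac{q^0}x+p\,\frac{q^1}{x-1}.
\]
Eliminate $q^0$ and use $F(x)_{nn}=\sum_\lambda w_\lambda/(x-\lambda)$. We obtain
\[
  \frac{p\,q^1}q=(x-1)\bigl(xF_{nn}-1\bigr)=(x-1)\sum_\lambda\frac{\lambda w_\lambda}{x-\lambda}
  =p-\sum_\lambda\frac{\lambda(1-\lambda)w_\lambda}{x-\lambda}.
\]
With $m(x)=\sum_\lambda c_\lambda/(x-\lambda)$, it follows that
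\begin{equation}
  \frac{q^1}q=1-(1-p)m,\qquad\frac{q^0}q=1+pm.
  \label{eq:conditional}
\end{equation}

Fix $s>0$, and put $y_\lambda=1/(1-\lambda)$. By \eqref{eq:balance}, the mean of $y_\lambda$ under the probability weights $c_\lambda/\delta$ is $1/(\delta(1-p))$. Since $y\mapsto y/(1+sy)$ is concave, Jensen's inequality gives
\[
  0\leq m(1+s)=\sum_\lambda c_\lambda\frac{y_\lambda}{1+sy_\lambda}\leq\frac\delta{s+\delta(1-p)}.
\]
Together with \eqref{eq:conditional}, this yields
\[
  1\leq\frac{q^0(1+s)}{q^1(1+s)}=1+\frac{m(1+s)}{1-(1-p)m(1+s)}\leq1+\frac\delta s.
\]
Now apply Lemma~\ref{lem:gap} with $a=1-p$, $r_0(s)=q^0(1+s)$, and $r_1(s)=q^1(1+s)$. The extra factors $x$ and $x-1$ of $q^0$ and $q^1$ contribute $\phi(1)=\phi(0)=0$.
\end{proof}

\subsection{The entropy inequality}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $B(X)$ denote the right side of \eqref{eq:entropy}. By Lemma~\ref{lem:support} and continuity, it suffices to prove $H(X)\geq B(X)$ for measures with full support. We use induction on $n$. Both sides vanish when $n=0$.

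Add the inequalities of Lemmas~\ref{lem:marginals} and~\ref{lem:roots}, and include the term $\phi(p)$ of element $n$. Since $\theta+\delta=1$,
\[
  B(X)-(1-p)B(X^0)-pB(X^1)\leq\phi(p)+(\theta+\delta)\phi(1-p)=h(p).
\]
The chain rule and the induction hypothesis give
\[
  H(X)=h(p)+(1-p)H(X^0)+pH(X^1)\geq B(X),
\]
which is \eqref{eq:entropy}.

The complement of $X$ is strongly Rayleigh and has the same entropy. Its marginals are $1-p_i$, and its roots are $1-\lambda_j$. Averaging \eqref{eq:entropy} for $X$ and for its complement proves the first inequality in \eqref{eq:entropy-symmetric}.

For the second, note that $h(y)+2y^2$ is concave on $[0,1]$, because $h''\leq-4$. Jensen's inequality and \eqref{eq:moments} give
\[
  h(p_i)\geq\sum_\lambda(W_\lambda)_{ii}\,h(\lambda)+2v_i.
\]
Sum over $i$, and recall that $\tr W_\lambda$ is the multiplicity of $\lambda$. We find
\[
  \sum_ih(p_i)\geq\sum_jh(\lambda_j)+2\sum_iv_i.
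\]
All covariances between distinct elements are nonpositive, so $\sum_iv_i=\sum_{i\neq l}|\Cov(\xi_i,\xi_l)|$. This completes the proof of \eqref{eq:entropy-symmetric}.

Finally, suppose that $H(X)=\sum_jh(\lambda_j)$. Then \eqref{eq:entropy-symmetric} gives $H(X)\geq\sum_ih(p_i)$. This is the equality case of subadditivity of entropy, so the $\xi_i$ are independent.
\end{proof}

In particular, $\mu$ is a rearrangement of $\pi$ only when $\mu$ is itself a product measure.

\section{The three-point obstruction}
\label{sec:obstruction}

Take three independent indicators with odds $4/3$, $1/3$, and $1/3$, and condition on the event that at most two of them equal one. The resulting measure is
\[
\begin{array}{c|cccccccc}
  S&\emptyset&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\ \hline
  36\,\mu(S)&9&12&3&3&4&4&1&0
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
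Put $(y_1,y_2,y_3)=(4z_1/3,z_2/3,z_3/3)$. The generating polynomial is $G/4$, where
\[
  G=1+y_1+y_2+y_3+y_1y_2+y_1y_3+y_2y_3.
\]
With derivatives taken in the variables $y_i$,
\[
  \partial_1G\,\partial_2G-G\,\partial_1\partial_2G=y_3(1+y_3),
\]
which is nonnegative on the positive orthant. By the symmetry of $G$, the same holds for the other pairs. Hence $\mu$ is Rayleigh.

The sizes $0$, $1$, and $2$ have probabilities $1/4$, $1/2$, and $1/4$. Thus $\E\,t^{|X|}=(1+t)^2/4$, and the roots are $1/2,1/2,0$. The measure $\pi$ is uniform on four sets, whereas $\mu(\{1\})=1/3$.
\end{proof}

In this example the construction of Section~\ref{sec:measure} fails at its first step. We have
\[
  F(x)_{11}=\frac{x^2-\frac49x+\frac1{36}}{x\,(x-\frac12)^2},
\]
and the numerator equals $1/18$ at $x=1/2$. The pole there is double, so no measure on the roots represents $F$.

\section{Concluding remarks}
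\label{sec:conclusion}

We have shown that the roots of a strongly Rayleigh measure constrain its probabilities through the same majorization as the eigenvalues of a determinantal kernel. Positivity of the measure on the roots gives this majorization, and its variance gives the entropy inequality.

The measures $\nu_T$ in Corollary~\ref{cor:renyi} have less structure than their determinantal counterparts. Our rotations are chosen separately on each level and in each block, and we do not know whether the $\nu_T$ can be taken to be strongly Rayleigh.

A stronger question is whether $\mu$ is always a convex combination of the product measures obtained by permuting $\lambda_1,\ldots,\lambda_n$. A positive answer would imply Theorem~\ref{thm:main}. We do not know the answer even for determinantal measures, where the question is close in spirit to the spectral containment conjecture of Blekherman, Kummer, Sanyal, Shu, and Sun~\cite{BKSSS23}.

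\section*{Statement on AI Usage}

This manuscript, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
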